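# Covert and secret key expansion without a public channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covert communication uses up secret key whenever the adversary has the better channel. Known ways of replenishing this key with unconditional security need either an advantage over the adversary or a public channel whose use is not counted as evidence of communication. We show that both can be dispensed with. Two parties connected only by noisy quantum links can expand a seed of $O(\log^2T)$ bits into $\Omega(\sqrt T)$ secret bits in $T$ channel uses while hiding every transmission. For known channels, it suffices that each link pass some coherence and that the innocent noise of one receiver be independent of the adversary's. The adversary may be arbitrarily stronger in both directions. When she controls both lines beyond trusted noisy transmitters, we prove covertness and composable security against all coherent and adaptive attacks, with no authenticated channel. This covers erasure lines of every positive transmissivity, and pure-loss optical lines of transmissivity at least $(2+o(1))/\log(1/\nu)$, where $\nu\to0$ is the transmitter noise in photons per mode. The main idea is to echo a weakly entangled pulse of strength $\varepsilon$, which conveys order $\varepsilon^2\log(1/\varepsilon)$ nats and leaks only order $\varepsilon^2$.

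## I. Introduction

Secrecy protects the content of a transmission, while covertness hides that a transmission took place. Over many classical and quantum channels, the number of bits that can be hidden in $T$ channel uses grows as $\sqrt T$ [1–3]. When the adversary has the better channel, one-way codes that reach this scaling also need order $\sqrt T$ bits of secret key [2, 4]. A covert link of this kind eventually runs out of key, unless it can make new key covertly.

Arrazola and Scarani [5] posed this regeneration problem for quantum key distribution (QKD) in which both the quantum signals and the classical post-processing are hidden. Their protocols spend more key on pulse positions than they produce. Key expansion by one-way covert transmission was examined in [6]. Tahmasbi and Bloch [7] proved that expansion is possible, using an authenticated public channel whose traffic only has to look random. For known channels with independent innocent noise, this lets them beat a stronger adversary. For unknown channels, they treat collective attacks and need the receiver to have the advantage. In [8] they show that a trusted noisy stage must follow the transmitter, and obtain a positive throughput over nearly noiseless optical lines, again with a public channel and collective attacks. These works leave open whether a key can be expanded against a stronger adversary when every message must be hidden, and whether this can withstand general attacks.

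We answer both questions positively. Alice sends half of a weakly entangled pair at a secret time and keeps the other half, the idler. Bob measures the pulse and returns a weak pulse whose sign is his outcome times a code symbol. The two pulses have strength $\varepsilon$, and together they reveal $O(\varepsilon^2)$ nats about the secrets used to send them. Because Alice's idler is nearly pure, she learns order $\varepsilon^2\log(1/\varepsilon)$ nats about the symbol. For small $\varepsilon$ the logarithm outweighs any fixed advantage of the adversary. The parties then recycle their old key, including the pulse positions, and lose only what has leaked.

Several ingredients come from earlier work. Secure two-way communication with a retained idler is due to Shapiro [9]. Covert versions appear in [10, 11], where transmission relies on a long shared secret. The logarithmic gain of weak entanglement is known from communication with pre-shared entanglement [12, 13]; we assume none. Key recycling is known from quantum encryption [14], and the low key cost of diluted pulses is used in [8]. The new points are that an echo can gain more than the total cost of hiding it, and that the positions can be recycled under an active attack.

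Section III defines the model. Section IV gives a coding theorem for echoes. Section V applies it to known channels and Section VI to lines controlled by the adversary. Proofs are in the appendices.

## II. Notation

Hilbert spaces are separable and logarithms are natural. We write $\mathbb D$ for relative entropy, $\mathbb I$ for mutual information, and $\pi^Z$ for the uniform state of a finite classical register $Z$.

Let $\sigma$ be a state. If $X=\sigma^{1/4}\hat X\sigma^{1/4}$ with $\hat X$ a Hilbert–Schmidt operator on the support of $\sigma$, set $\|X\|_\sigma=\|\hat X\|_2$. Otherwise set $\|X\|_\sigma=\infty$. This Hilbert norm is multiplicative under tensor products, and its inner product satisfies $\langle\sigma,X\rangle_\sigma=\operatorname{tr}X$. For a state $\rho$, define
$$\chi(\rho\|\sigma)=\|\rho-\sigma\|_\sigma^2=\|\rho\|_\sigma^2-1 .$$
Sandwiched Rényi divergences increase with their order [15], so $\mathbb D(\rho\|\sigma)\le\log\|\rho\|_\sigma^2\le\chi(\rho\|\sigma)$.

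For positive operators, $\rho\preceq_\delta\alpha$ means that $\rho\le\alpha+\Delta$ for some $\Delta\ge0$ with $\operatorname{tr}\Delta\le\delta$. This relation survives applying a channel to both sides and replacing $\rho$ by a smaller operator.

## III. Framework for key expansion without a public channel

Alice and Bob are joined by a forward link and a backward link. We describe the forward link and use primes for the backward one. The transmitter has input system $A$ and innocent input $|0\rangle$. In each use, Eve intercepts the output $Q$ of a known channel $\mathcal P_{A\to Q}$. Put $\sigma=\mathcal P(|0\rangle\langle0|)$. An input state $a$ is *admissible* if $\chi(\mathcal P(a)\|\sigma)<\infty$. In finite dimension this is the usual support condition of covert communication. We consider two scenarios.

- **Known channels.** Each use is a channel $\mathcal W_{A\to BE}$. Bob receives $B$ and Eve keeps $E=Q$.
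- **Adversarial lines.** As in [5, 8], $\mathcal P$ is a trusted noisy stage, called the probe, whose environment is out of Eve's reach. Eve receives all probe outputs and supplies every system that reaches either receiver. She may act jointly and adaptively on both links, with unlimited quantum memory. Without an attack, the line is a nominal channel $\mathcal L_{Q\to B}$. Here $\mathcal W_{A\to BE}$ denotes $\mathcal P$ followed by an isometric extension of $\mathcal L$.

In both cases $\mathcal N=\operatorname{tr}_E\circ\,\mathcal W$ is the nominal channel to Bob, and we assume it is not constant on admissible inputs. For adversarial lines we also assume that the forward probe is *complete*: its outputs on admissible inputs span a dense subspace of the trace-class operators on $Q$.

The parties have trusted devices, a common clock and phase reference, local randomness, and a uniform secret seed of $r$ nats. They use each link $T$ times and have no other means of communication. Each then aborts or outputs a key of $\ell$ nats. A $(\delta,\mu)$-protocol has three properties.

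- **Robustness.** On the nominal channels, neither party aborts, except with probability $\delta$.
- **Security.** Under every attack, the final state is within trace distance $\delta$ of an ideal state. In an ideal state, the parties that have not aborted hold one uniform key, independent of Eve's system and of who aborted.
- **Covertness.** Under every attack, $\mathbb D(\rho^{\mathbf E}\|\sigma^{\mathbf E})\le\mu$. Here $\rho^{\mathbf E}$ is Eve's final state, and $\sigma^{\mathbf E}$ is her final state under the same attack when both transmitters stay innocent.

A throughput $\Theta$ is *achievable* if the following holds for every $\gamma>0$, all large $T$ and all $\mu\in[T^{-1/2},1]$. There is a $(T^{-\gamma},\mu)$-protocol with
$$r=O(\log^2T),\qquad \ell-r\ge\Theta\sqrt{T\mu}.$$
Let $C_{\rm fc}$, the fully covert key capacity, be the supremum of achievable throughputs.

Covertness must hold even if Eve impersonates Alice to provoke a reply, or makes just one party abort. Note also that interaction is needed against a stronger adversary. If only Alice transmits and Eve can produce Bob's output from her own, the keys satisfy $\mathbb I(K_A;K_B)\le\mathbb I(K_A;\mathbf E)+r$, which rules out a positive throughput.

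## IV. Covert and secret key expansion from echoes

**Definition 1.** An *echo* consists of

- a state $\psi^{MA}$, where the idler $M$ is finite dimensional and $\psi^A$ is admissible;
- a finite-rank Hermitian operator $O$ on $B$ with $\|O\|\le1$;
- two admissible backward inputs $a_+$ and $a_-$.

Alice sends $A$. Bob measures $\{(1\pm O)/2\}$ and obtains $y=\pm1$. To convey $m=\pm1$ he sends $a_{my}$. On the nominal channels, Alice then holds
$$\omega_m=\sum_{y=\pm1}\operatorname{tr}_B\!\Big[\tfrac{1+yO}{2}\,(\mathrm{id}\otimes\mathcal N)(\psi)\Big]\otimes\mathcal N'(a_{my}).\tag{1}$$
The *gain* $I_{\rm e}$ is the Holevo information of $m\mapsto\omega_m$ for uniform $m$.

To describe what Eve learns, write
$$\bar\rho=\mathcal P(\psi^A),\qquad \mathcal P'(a_\pm)=\bar\tau\pm G,\qquad \rho^{BE}=\mathcal W(\psi^A).$$
The correlation of Bob's outcome with Eve is measured by
$$\Gamma=\big\|\operatorname{tr}_B[O\rho^{BE}]\big\|_{\rho^E}^2 .\tag{2}$$
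The *visibility* $\chi_{\rm e}$ and the *leakage* $\lambda$ are
$$\chi_{\rm e}=\chi(\bar\rho\|\sigma)+\chi(\bar\tau\|\sigma'),\qquad \lambda=\chi_{\rm e}+\Gamma\,\|G\|_{\sigma'}^2 .\tag{3}$$

**Theorem 1.** *In either scenario, every echo with $I_{\rm e}>\lambda$ gives*
$$C_{\rm fc}\ \ge\ \frac{I_{\rm e}-\lambda}{\sqrt{\chi_{\rm e}}}\ >\ 0 .$$

The proof is in Appendix A. All quantities refer to one use of the nominal channels, although the protocol is secure and covert under every attack.

The protocol runs in epochs of $\Theta(\log T)$ echoes. Each pulse position takes $\Theta(\log T)$ key bits, as in [5]. However, Eve learns only about $\lambda$ nats per echo about the whole key, however long the description of a position is. Hashing the old key together with Bob's message therefore restores the key and leaves a surplus of about $I_{\rm e}-\lambda$ nats per echo.

## V. Covert and secret key expansion over known channels

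A single condition on the innocent state guarantees that some echo has $I_{\rm e}>\lambda$.

**Theorem 2.** *In either scenario, suppose that each transmitter has a unit vector $|1\rangle\perp|0\rangle$ such that all states on $\operatorname{span}\{|0\rangle,|1\rangle\}$ are admissible. Suppose that $\mathcal N'(|1\rangle\langle0|)\ne0$, and that some finite-rank Hermitian $O$ satisfies*
$$\operatorname{tr}_B\big[O\,\mathcal W(|0\rangle\langle0|)\big]=0,\qquad \operatorname{tr}\big[O\,\mathcal N(|1\rangle\langle0|)\big]\neq0 .\tag{4}$$
*Then $C_{\rm fc}>0$. Such an $O$ exists whenever $\mathcal W(|0\rangle\langle0|)$ is a product state of $B$ and $E$, and $\mathcal N(|1\rangle\langle0|)\ne0$.*

The proof is in Appendix B. The product condition is the analogue of the hypothesis under which [7] uses reverse reconciliation over the public channel. The theorem makes no comparison between the quality of Eve's channels and that of the legitimate ones.

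As an illustration, take an optical analogue of the Gaussian model of [1]. In each direction the intended receiver collects a fraction $\eta>0$ of the light, and Eve collects the rest. Each receiver has its own independent thermal noise, and Eve's is nonzero. By (13) and (14) below, Theorem 2 applies with the one-photon state as $|1\rangle$. It does so however small $\eta$ and Eve's noise are, and however large the legitimate receivers' noise is. In particular, both links may be entanglement breaking.

Since security is composable, the output can serve as the key of an ordinary covert code. A seed of $O(\log^2T)$ bits then replaces the order $\sqrt T$ bits that such a code needs, with covertness measured in trace distance.

## VI. Covert and secret key expansion over adversarial lines

Let $\mathcal T_{t,\nu}$ be the bosonic channel that maps a coherent state $|\alpha\rangle$ to a thermal state of mean photon number $\nu$ displaced by $\sqrt t\,\alpha$. This is the laboratory noise model of [5].

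**Theorem 3.** *For adversarial lines, $C_{\rm fc}>0$ in each of the following cases.*

*(a) The probes are invertible linear maps on systems of finite dimension at least two, $\sigma$ and $\sigma'$ have full rank, and the nominal lines are erasure channels of any positive transmissivity.*

*(b) Both probes are $\mathcal T_{t,\nu}$, and both nominal lines are pure-loss channels of transmissivity*
$$\eta\ \ge\ \frac{c_*}{\log(1/\nu)} .$$
*Here $t\in(0,1]$ and $c_*>2$ are arbitrary, and $0<\nu<\nu_0(t,c_*)$.*

The proof is in Appendix C. Part (b) covers every finite loss, provided the transmitter noise is small enough. For $\eta\le1/2$ the lines are antidegradable, so the one-way obstruction of Section III applies to each direction separately. In part (a), $I_{\rm e}$ and $\lambda$ are continuous in the nominal lines, by Lemma 6 for $\Gamma$. A small amount of arbitrary line noise is therefore tolerated.

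In the optical models with $\eta<1$, the key length is optimal up to a logarithmic factor. To see this, let Eve collect the lost light, and let $\bar n$ be the mean photon number of the $2T$ inputs. Relative entropy to a product state is superadditive, and thermal states maximize entropy at given energy. Covertness thus forces $\bar n=O(\sqrt{\mu/T})$. Each use raises the mutual information between the two laboratories by at most twice the entropy of its input. Hence $\ell=O\big(r+T\bar n\log(1/\bar n)+1\big)=O(\sqrt{T\mu}\log T)$.

These results establish feasibility. The throughputs of our echoes are very small, and Alice must store $O(\log T)$ idlers and measure them jointly with the returned pulses. We do not determine $C_{\rm fc}$ exactly. Nor do we decide whether the restriction on $\nu$ in part (b) is necessary.

## Appendix A: Proof of Theorem 1

Fix a small $\beta>0$. Constants in $O(\beta)$ depend only on the echo and the channels. Constants in $\Omega(N)$ may also depend on $\beta$, but not on $T$, the frame length $L$ or the attack. Lemmas 4–7 and two quoted results, (Q1) and (Q2), are in Appendix D.

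### 1. Preliminaries

A *test* $x$ consists of an admissible input $\varphi_x$ and a finite-rank Hermitian $O_x$ with $\|O_x\|\le1$. Put $\rho_x=\mathcal P(\varphi_x)$ and $e_x=\operatorname{tr}[O_x\mathcal N(\varphi_x)]$. Let $\Phi^{RQ}$ purify $\bar\rho$.

**Lemma 1.** *For adversarial lines, there are finitely many tests and a $\zeta>0$ with the following property. If a channel $\hat{\mathcal L}$ from $Q$ to $B\oplus\mathbb C$ satisfies $|\operatorname{tr}[O_x\hat{\mathcal L}(\rho_x)]-e_x|\le3\zeta$ for all $x$, then*
$$\|(\mathrm{id}\otimes\hat{\mathcal L})(\Phi)-(\mathrm{id}\otimes\mathcal L)(\Phi)\|_1\le\beta^2/8 .$$

*Proof.* Call the two states $\hat\phi$ and $\phi_0$, and let $\xi>0$. Choose a finite-rank projector $\Pi=\Pi^R\otimes\Pi^B$ with $\operatorname{tr}\Pi\phi_0\ge1-\xi$, where $\Pi^R$ projects onto leading Schmidt vectors of $\Phi$.

The entries of $\Pi(\hat\phi-\phi_0)\Pi$ are fixed multiples of the entries of $\Pi^B(\hat{\mathcal L}-\mathcal L)(|i\rangle\langle j|)\Pi^B$, for finitely many Schmidt vectors $|i\rangle,|j\rangle$. By completeness, each $|i\rangle\langle j|$ can be approximated in trace norm by a finite linear combination of probe outputs on admissible inputs. As tests, pair each input used with each element of a Hermitian basis of the operators on the range of $\Pi^B$.

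Choose the approximations fine enough, and then $\zeta$ small enough. This gives $\|\Pi(\hat\phi-\phi_0)\Pi\|_1\le\xi$, and so $\operatorname{tr}\Pi\hat\phi\ge1-2\xi$. The gentle measurement lemma yields $\|\hat\phi-\phi_0\|_1\le\xi+2\sqrt\xi+2\sqrt{2\xi}$. Take $\xi$ small. ∎

For adversarial lines we use these tests. In both scenarios we include two tests, numbered 1 and 2, with $O_1=O_2$ and $e_1>e_2$. They exist because $\mathcal N$ is not constant. We take $\zeta$ small enough that $e_1-e_2>4\zeta$. Let $k$ be the total number of tests.

A *label* $U$ is uniform on $\{1,\dots,2^b\}$, and we put $p=2^{-b}$. A label $u\le k$ selects test $u$. A label $u>k$ selects the echo, and then $\rho_u=\bar\rho$ and $O_u=O$. Take $b$ so large that
$$\mathbb E\,\chi(\rho_U\|\sigma)\le\chi(\bar\rho\|\sigma)+\beta,\qquad (1-kp)I_{\rm e}\ge I_{\rm e}-\beta .\tag{5}$$

Finite-dimensional classical-quantum channels have codes with exponentially small error at every rate below the Holevo information [16]. Truncating an infinite-dimensional output loses arbitrarily little Holevo information. We obtain two codes, each with error $e^{-\Omega(N)}$ on the nominal channels.

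- The *message code* maps $w$ bits to a word $(c_1,\dots,c_N)\in\{\pm1\}^N$, with $w\log2\ge N(I_{\rm e}-3\beta)$. It is designed for the channel that, on input $c$, outputs a uniform label $U$, a uniform sign $S$, and, if $U>k$, the state $\omega_{cS}$.
- The *tag code* sends $s=\Theta(N)$ bits in $N'=\lceil\beta N\rceil$ uses of $\pm\mapsto\mathcal N'(a_\pm)$. These two outputs differ because $I_{\rm e}>0$.

### 2. The protocol

A *frame* consists of $L$ consecutive uses of a link and carries at most one pulse. All other inputs are innocent. An *epoch* has $N$ forward frames followed by $N+N'$ backward frames. It uses a uniform working key
$$K=(V^N,\ U^N,\ S^N,\ V'^{\,N+N'},\ f)\in\mathcal K .$$
Here $V_i,V_i'\in\{1,\dots,L\}$ are positions, the $U_i$ are labels and the $S_i$ are signs. The function $f$ belongs to a strongly two-universal family from $w$ bits to $s$ bits, and is described by $O(N)$ bits [17].

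The seed consists of the first working key and a two-universal hash function
$$h:\mathcal K\times\{0,1\}^w\to\mathcal K\times\{0,1\}^{\ell_0},$$
where $\ell_0$ is fixed below. The same $h$ is used in all epochs. With the standard families [17], $r=O(N\log L)$.

A party that *quits* erases its keys, stays innocent from then on, and aborts. In each epoch, the active parties proceed as follows.

1. In position $V_i$ of forward frame $i$, Alice sends $\varphi_{U_i}$ if $U_i\le k$. Otherwise she sends the $A$ part of $\psi$ and keeps the idler.
2. Bob measures that position with $\{(1\pm O_{U_i})/2\}$ and obtains $Y_i$. He *passes* if
$$\Big|\sum_{i=1}^N\mathbf 1\{U_i=x\}(Y_i-e_x)\Big|\le\zeta pN\quad\text{for all }x\le k,\tag{6}$$
and quits otherwise.
3. Bob draws a uniform $w$-bit message $W$ and sets $m_i=c_i(W)S_i$. If $U_i>k$, he sends $a_{m_iY_i}$ in position $V_i'$ of backward frame $i$. In the last $N'$ frames he sends $f(W)$ with the tag code, again at positions $V_i'$.
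4. Alice decodes a message $\hat W$ and a tag. She quits unless the tag equals $f(\hat W)$.
5. Bob computes $h(K,W)$ and Alice computes $h(K,\hat W)$. The first component is the next working key. The second is appended to the output.

We may let Eve hold an entire block of frames before she delivers any of it, since this only strengthens her.

### 3. Leakage of one epoch

Suppose that both parties are active and that $K$ is uniform and independent of Eve. Put $Z=(K,W)$. Let $E$ be Eve's memory after the forward block. Let $\hat E$ be $E$ together with all systems she intercepts in the backward block. The subscript "pass" denotes the unnormalized state on the event (6).

**Lemma 2.** *There is a constant $c_0$ such that, for large $N$ and every attack, some state $\hat\sigma$ satisfies*
$$\rho_{\rm pass}^{Z\hat E}\ \preceq_{e^{-\Omega(N)}}\ e^{N(\lambda+c_0\beta)}\,\pi^Z\otimes\hat\sigma^{\hat E}.$$

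*Proof.* Let $Q'^N$ and $Q''$ be the systems intercepted at the secret positions of the first $N$ and the last $N'$ backward frames. Off the event (6), define them as if Bob had replied. Put $\delta=e^{-\kappa N}$, with $0<\kappa<\min(\beta,\zeta^2p^2/2)$.

*Step 1: forward pulses and tag.* Consider the state of $Z$, the $N$ intercepted forward pulses and $Q''$. By (5), its squared norm relative to $\pi^Z\otimes\sigma^{\otimes N}\otimes\sigma'^{\otimes N'}$ is at most $e^{N(\chi(\bar\rho\|\sigma)+O(\beta))}$. Apply Lemma 4 to this pair.

Now apply to both sides the channel that places the forward pulses at positions $V^N$, fills the other positions with $\sigma$, and runs Eve's attack. On the reference state, the frames become $\sigma^{\otimes LN}$ whatever the positions are. So, with a state $\sigma^E$ that does not depend on $Z$,
$$\rho_{\rm pass}^{ZEQ''}\le\rho^{ZEQ''}\preceq_\delta e^{N(\chi(\bar\rho\|\sigma)+O(\beta))}\,\pi^Z\otimes\sigma^E\otimes\sigma'^{\otimes N'} .\tag{7}$$

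*Step 2: replies.* We claim that, for some state $\omega$,
$$\rho_{\rm pass}^{ZEQ''Q'^N}\preceq_\delta e^{N(\chi(\bar\tau\|\sigma')+\Gamma\|G\|_{\sigma'}^2+O(\beta))}\ \omega^{ZEQ''}\otimes\sigma'^{\otimes N}.\tag{8}$$
It suffices to prove this for fixed $(W,V^N,V'^{\,N+N'},f)$ and then average. The state of $Q''$ is then fixed and factors out. The rest of $Z$ is equivalent to the independent uniform pairs $J_i=(U_i,m_i)$.

First consider one round in which, for label $u$, Bob and a system $F$ share a state $\phi_u^{BF}$. Put $\Upsilon_u=\operatorname{tr}_B[O\phi_u^{BF}]$ and $\Gamma_u=\|\Upsilon_u\|^2_{\phi_u^F}$. Given $J=(u,m)$, the state of $FQ'$ is $\phi_u^F\otimes\sigma'$ for a test. For an echo it is
$$\phi_u^F\otimes\bar\tau+m\,\Upsilon_u\otimes G .$$
In the squared norm, the cross terms cancel on averaging over $m$. Therefore
$$\|\phi^{JFQ'}\|^2_{\phi^{JF}\otimes\sigma'}\le1+\chi(\bar\tau\|\sigma')+\|G\|_{\sigma'}^2\max_{u>k}\Gamma_u .\tag{9}$$

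For known channels, the rounds are independent, $\Gamma_u=\Gamma$, and the rest of $E$ is independent of them. Claim (8) follows from (9) and Lemma 4.

For adversarial lines, we first pass to finite dimension. Choose $\xi>0$ with $2\xi\le\zeta$ and $3\sqrt\xi\le\beta^2/8$. Let $\rho_u^\flat$ be a finite part of the spectral decomposition of $\rho_u$, with trace at least $1-\xi$. On $Q\oplus\mathbb C^{2^b}$, put
$$\tilde\rho_u=\rho_u^\flat\oplus(1-\operatorname{tr}\rho_u^\flat)|u\rangle\langle u| .$$
The supports of these states span a finite-dimensional space $\tilde Q$. A single channel maps every $\tilde\rho_u$ to $\rho_u$: on seeing the flag $u$, it prepares the normalized remainder. Bob's observables have finite rank, so his measurements factor through a channel onto a finite-dimensional space $\tilde B\subset B\oplus\mathbb C$. Absorb these two channels, Eve's old memory and the unused positions into the attack. It becomes a channel from $\tilde Q^N$ to $\tilde B^NE$.

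Let $\Psi^{D\tilde Q}$ purify $\mathbb E\,[\,|J\rangle\langle J|\otimes\tilde\rho_U]$, where $D$ is finite dimensional and contains $J$. Run the attack on $\Psi^{\otimes N}$. Then permute the $N$ copies of $D\tilde B$ uniformly at random, and give the permutation to Eve. The marginal on $(D\tilde B)^N$ has a permutation-invariant purification on $(D\tilde BF)^N$, with $F\cong D\tilde B$. Eve's systems are obtained from this purification by a channel on $F^N$.

By (Q2), the purification is at most $\operatorname{poly}(N)\int\phi^{\otimes N}d\phi$, where each $\phi$ purifies $\Psi^D$. Each $\phi$ thus arises from $\Psi$ by an isometry $\tilde Q\to\tilde BF$. Let $\hat{\mathcal L}$ be the resulting channel to $\tilde B$, extended arbitrarily to inputs on $Q\oplus\mathbb C^{2^b}$. Call $\phi$ *good* if
$$|\operatorname{tr}[O_x\hat{\mathcal L}(\tilde\rho_x)]-e_x|\le2\zeta\quad\text{for all }x\le k .$$

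If $\phi$ is not good, Hoeffding's inequality shows that $\phi^{\otimes N}$ passes (6) with probability at most $e^{-\zeta^2p^2N/2}$.

If $\phi$ is good, then $\hat{\mathcal L}$ satisfies the hypothesis of Lemma 1, because $\|\tilde\rho_x-\rho_x\|_1\le\zeta$. For $u>k$, the state $\tilde\rho_u$ has a purification within trace norm $3\sqrt\xi$ of $\Phi$. Lemma 6 then gives
$$\Gamma_u\le\Gamma+2\big(\beta^2/8+3\sqrt\xi\big)^{1/2}\le\Gamma+\beta .$$

Apply to the de Finetti bound the completely positive map that measures $J^N$ and $Y^N$, keeps the event (6) and prepares $Q'^N$. For good $\phi$, drop the condition (6), and use (9) and Lemma 4 with error $e^{-\beta N}$. Put the other $\phi$ entirely into the error term. The total error is $\operatorname{poly}(N)(e^{-\beta N}+e^{-\zeta^2p^2N/2})\le\delta$. This gives a bound of the form (8), with reference state $\int(\phi^{JF})^{\otimes N}d\phi\otimes\sigma'^{\otimes N}$.

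Finally, apply the channel on $F^N$ and undo the permutation. The protocol map commutes with permutations, and $\sigma'^{\otimes N}$ is invariant under them. This proves (8).

*Step 3: combination.* Lemma 5, applied to (7) and (8), gives
$$\rho_{\rm pass}^{ZEQ''Q'^N}\preceq_{5\sqrt\delta}\ e^{N(\lambda+O(\beta))}\,\pi^Z\otimes\sigma^E\otimes\sigma'^{\otimes(N+N')}.$$
Place the backward pulses at the positions $V_i'$ and fill the other positions with $\sigma'$. As in Step 1, the reference state remains independent of $Z$. ∎

### 4. Security and robustness

Let $\ell_0$ be the largest integer with $\ell_0\log2\le w\log2-N(\lambda+c_0\beta+\beta)$. Then
$$\ell_0\log2\ge N\big(I_{\rm e}-\lambda-O(\beta)\big).\tag{10}$$

Call a state between epochs *ideal* if two conditions hold. First, Alice is active only if Bob is. Second, given who is active, the active parties hold the same working key, hash function and accumulated output, and these are jointly uniform and independent of Eve.

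**Lemma 3.** *Under every attack, an epoch maps an ideal state to a state within $e^{-\Omega(N)}$ of an ideal state.*

*Proof.* If neither party is active, there is nothing to prove.

Suppose only Bob is active. What he receives is independent of $U^N$, and $O_1=O_2$. Given the set of rounds with $U_i\in\{1,2\}$, the choices between these two labels are therefore uniform and independent of $Y^N$. By Hoeffding's inequality, except with probability $e^{-\Omega(N)}$, each of the two labels occurs $pN\pm\zeta pN/2$ times and
$$\Big|\sum_i\big(\mathbf 1\{U_i=1\}-\mathbf 1\{U_i=2\}\big)Y_i\Big|\le\zeta pN .$$
Together with (6), this would give $e_1-e_2\le4\zeta$, which is false. So Bob quits.

Suppose both are active. If Bob quits, Alice's decoded message and tag are independent of $f$. If he passes, they depend on $f$ only through $f(W)$. By strong universality, the probability that Alice stays active although Bob has quit or $\hat W\ne W$ is at most $2^{-s}$. At this cost we may make her quit in those cases.

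It remains to treat $h(Z)$ on the event that Bob passes. Eve's memory $E^+$ at the end of the epoch is the image of $\hat E$ under a channel, so Lemma 2 also holds for $E^+$. Let $C$ be the bit that records whether Alice stays active. Then $\rho_{\rm pass}^{ZE^+C}\le\rho_{\rm pass}^{ZE^+}\otimes\mathbb 1^C$.

Use the last statement of Lemma 5 and dephase $Z$. It follows that $\rho_{\rm pass}^{ZE^+C}$ is within $e^{-\Omega(N)}$ of a subnormalized state, classical on $Z$, that is bounded by $2e^{N(\lambda+c_0\beta)}\pi^Z\otimes\theta$ for some state $\theta$.

The function $h$ is not used in steps 1–4, so it is independent of $ZE^+C$. By (Q1) and the choice of $\ell_0$, the value $h(Z)$ is uniform and independent of $(h,E^+,C)$, up to an error $e^{-\Omega(N)}$. The earlier output is untouched. ∎

There are at most $T$ epochs. By induction, the real state between epochs is always within
$$\delta_T=Te^{-\Omega(N)}$$
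of an ideal state. This proves security. On the nominal channels, Hoeffding's inequality and the two codes show that an epoch started from an ideal state keeps both parties active, except with probability $e^{-\Omega(N)}$. This proves robustness.

Take $N=\lceil c\log T\rceil$, with $c$ so large that both errors are at most $T^{-\max(\gamma,3)}$. With $L\le T$, the seed length is $r=O(\log^2T)$.

### 5. Covertness and throughput

Eve's own operations cannot increase the relative entropy between the real and the innocent experiments. Suppose she has memory $E$ and intercepts a frame $F$, whose innocent state is $\sigma^F$. By the chain rule, the relative entropy grows by $\mathbb D(\rho^{EF}\|\rho^E\otimes\sigma^F)$.

The frame is prepared from classical data $(J,C)$. Here $J$ is the part of the working key that is new to this frame, and $C$ holds the remaining data.

| Frame | $J$ | $C$ |
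|---|---|---|
| forward | $(V_i,U_i)$ | whether Alice is active |
| reply | $(V_i',S_i)$ | whether Bob sends a pulse, and $c_i(W)Y_i$ |
| tag | $V_i'$ | whether Bob is active, and the code symbol |

If the sender has quit, let $J$ be a fresh uniform variable. Given $(J,C)$, the frame is independent of $E$. Hence
$$\mathbb D(\rho^{EF}\|\rho^E\otimes\sigma^F)\le\mathbb I(E;F|C)+\mathbb E\,\mathbb D(\rho_C^F\|\sigma^F)\le\mathbb I(J;CE)+\mathbb E\,\chi(\rho_C^F\|\sigma^F).\tag{11}$$

If the epoch starts from an ideal state, $J$ is uniform and independent of $CE$. The first term then vanishes. Given $C$, the frame contains some averaged pulse $\rho$ at a uniform position. The $L$ operators $\sigma\otimes\dots\otimes(\rho-\sigma)\otimes\dots\otimes\sigma$ are orthogonal, so the second term is $\chi(\rho\|\sigma)/L$, with $\sigma'$ in place of $\sigma$ for backward frames. For the three kinds of frame, the numerator is at most $\chi(\bar\rho\|\sigma)+\beta$, $\chi(\bar\tau\|\sigma')$ and a constant, respectively.

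In the real protocol, the state of $JCE$ is within $\delta_T$ of the one just considered. Continuity of conditional entropy [18] gives $\mathbb I(J;CE)=O(\delta_T\log(T/\delta_T))$. Every conditional frame state has norm bounded independently of $L$, so the second term of (11) changes by $O(\delta_T)$.

Run $\lfloor T/(L(N+N'))\rfloor$ epochs. Summing (11) over all frames gives, for a constant $c_1$,
$$\mathbb D(\rho^{\mathbf E}\|\sigma^{\mathbf E})\le\frac{T(\chi_{\rm e}+c_1\beta)}{L^2}+O(T^{-1}).$$
Choose $L=\lceil\sqrt{T(\chi_{\rm e}+(c_1+1)\beta)/\mu}\,\rceil$. The right side is then at most $\mu$ for large $T$. Since $L$ lies between order $T^{1/2}$ and order $T^{3/4}$, rounding is negligible, and (10) gives
$$\ell\ge(1-o(1))\,\frac{I_{\rm e}-\lambda-O(\beta)}{(1+\beta)\sqrt{\chi_{\rm e}+(c_1+1)\beta}}\,\sqrt{T\mu}.$$
As $r=o(\sqrt{T\mu})$ and $\beta$ is arbitrary, Theorem 1 follows. ∎

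## Appendix B: Proof of Theorem 2

Write $X=|0\rangle\langle1|+|1\rangle\langle0|$. Scale $O$ so that $\|O\|\le1$. Choose the phases of the two vectors $|1\rangle$ so that $c=\operatorname{tr}[O\mathcal N(|1\rangle\langle0|)]>0$ and $\mathcal N'(X)\ne0$. Choose a Hermitian contraction $O'$ with $c'=\operatorname{tr}[O'\mathcal N'(X)]>0$. For $0<\varepsilon<1/2$, use the echo
$$|\psi\rangle=\sqrt{1-\varepsilon}\,|00\rangle+\sqrt\varepsilon\,|11\rangle,\qquad |a_\pm\rangle=\sqrt{1-\varepsilon}\,|0\rangle\pm\sqrt\varepsilon\,|1\rangle .\tag{12}$$

*Leakage.* We have $\bar\rho-\sigma=\varepsilon(\mathcal P(|1\rangle\langle1|)-\sigma)$, and likewise for $\bar\tau-\sigma'$. Thus $\chi_{\rm e}=O(\varepsilon^2)$. Also $G=\sqrt{\varepsilon(1-\varepsilon)}\,\mathcal P'(X)$, so $\|G\|^2_{\sigma'}=O(\varepsilon)$. All constants are finite by admissibility. By (4),
$$\operatorname{tr}_B[O\rho^{BE}]=\varepsilon\operatorname{tr}_B[O\,\mathcal W(|1\rangle\langle1|)],$$
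and Lemma 6 gives $\Gamma\le\varepsilon$. Hence $\lambda\le c_2\varepsilon^2$, with $c_2$ independent of $\varepsilon$.

*Gain.* Put $\Xi=\operatorname{tr}_B[O(\mathrm{id}\otimes\mathcal N)(\psi)]$. Its off-diagonal entries equal $c\sqrt{\varepsilon(1-\varepsilon)}$. With $\bar a=(a_++a_-)/2$, equation (1) reads
$$\omega_m=\psi^M\otimes\mathcal N'(\bar a)+m\sqrt{\varepsilon(1-\varepsilon)}\;\Xi\otimes\mathcal N'(X).$$
Let Alice measure the returned pulse with $\{(1\pm O')/2\}$, flip the phase of the idler if the outcome is $-1$, and discard the outcome. Since $\operatorname{tr}\mathcal N'(X)=0$, the idler is left in the state
$$\begin{pmatrix}1-\varepsilon&mz\\ mz&\varepsilon\end{pmatrix},\qquad z=cc'\varepsilon(1-\varepsilon).$$
Data processing and Lemma 7 give
$$I_{\rm e}-\lambda\ge\varepsilon^2\Big[(cc')^2(1-\varepsilon)^2\log\frac{1-\varepsilon}{\varepsilon}-c_2\Big].$$
This is positive for small $\varepsilon$, and Theorem 1 applies.

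Finally, let $\mathcal W(|0\rangle\langle0|)=\sigma^B\otimes\sigma^E$. The first condition in (4) becomes $\operatorname{tr}[O\sigma^B]=0$. For a suitable phase of $|1\rangle$, the operator $\mathcal N(X)$ is nonzero. It is traceless, so it is linearly independent of $\sigma^B$. Finite-rank operators separate trace-class operators. Some finite-rank Hermitian $O$ therefore has $\operatorname{tr}[O\sigma^B]=0$ and $\operatorname{tr}[O\mathcal N(X)]\ne0$, which gives (4). ∎

## Appendix C: Proof of Theorem 3

### 1. Erasure lines

All inputs are admissible and the forward probe is complete. By invertibility, $\mathcal P(|1\rangle\langle0|)$ and $\mathcal N'(|1\rangle\langle0|)$ are nonzero for any $|1\rangle\perp|0\rangle$. As at the end of Appendix B, choose $O$ on the unerased subspace with $\operatorname{tr}[O\sigma]=0$ and $\operatorname{tr}[O\mathcal P(|1\rangle\langle0|)]\neq0$.

The line has the isometric extension $|v\rangle\mapsto\sqrt\eta\,|v\rangle|{\rm e}\rangle+\sqrt{1-\eta}\,|{\rm e}\rangle|v\rangle$, where $|{\rm e}\rangle$ is the erasure flag. Since $O|{\rm e}\rangle=0$,
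$$\operatorname{tr}_B[O\,\mathcal W(|0\rangle\langle0|)]=\eta\operatorname{tr}[O\sigma]\,|{\rm e}\rangle\langle{\rm e}|=0 .$$
Theorem 2 applies.

### 2. Pure-loss lines

Here $|n\rangle$ are Fock states, $\hat a$ is the annihilation operator and $\hat n=\hat a^\dagger\hat a$. Put $q=\nu/(1+\nu)$, so that $\sigma=(1-q)q^{\hat n}$. Normal ordering gives
$$\mathcal T_{t,\nu}(|\alpha\rangle\langle\alpha|)=e^{-t|\alpha|^2/(1+\nu)}\,e^{g\alpha\hat a^\dagger}\sigma\,e^{g\bar\alpha\hat a},\qquad g=\frac{\sqrt t}{1+\nu}.$$
Multiply by $e^{|\alpha|^2}$ and compare coefficients of $\alpha$ and $\bar\alpha$. Each $\mathcal T_{t,\nu}(|i\rangle\langle j|)$ is a finite linear combination of operators $\hat a^{\dagger l}\sigma\hat a^{l'}$, and these have finite $\sigma$-norm. So every state with bounded photon number is admissible. In particular,
$$\mathcal T_{t,\nu}(|1\rangle\langle0|)=g\,\hat a^\dagger\sigma,\qquad \mathcal T_{t,\nu}(|1\rangle\langle1|)=\sigma+\frac{t(\hat n-\nu)}{\nu(1+\nu)}\,\sigma,\tag{13}$$
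$$\chi\big(\mathcal T_{t,\nu}(|1\rangle\langle1|)\big\|\sigma\big)=\frac{t^2}{\nu(1+\nu)},\qquad\|\mathcal T_{t,\nu}(X)\|_\sigma^2=\frac{2t}{\sqrt{\nu(1+\nu)}} .\tag{14}$$

*Completeness.* Suppose a bounded operator $H$ has zero expectation on all probe outputs of admissible inputs. By density, it has zero expectation on all displaced thermal states. The bounded function $\alpha\mapsto\langle\alpha|H|\alpha\rangle$ then has zero convolution with a Gaussian. The Fourier transform of a Gaussian has no zeros, so this function vanishes and $H=0$. Completeness follows from the Hahn–Banach theorem.

We use the echo (12) with $O=X$ and $\varepsilon=\nu^2/t$. The estimates below hold as $\nu\to0$ with $t$ fixed, uniformly for $1/\log(1/\nu)\le\eta\le1$.

*Leakage.* By (14), $\chi_{\rm e}\le2\nu^3$ and $\|G\|^2_{\sigma'}\le2\nu^{3/2}$. By (13), $\bar\rho$ is diagonal, with probabilities $P_n=(1-q)q^n\big(1+q(n-\nu)\big)$. Its mean is $\nu+\nu^2$, and $P_n/P_{n-1}\le\nu(1+O(\nu))$ for all $n\ge1$. The beam splitter gives
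$$\operatorname{tr}_B[X\rho^{BE}]=\sum_{n\ge1}P_n\sqrt{n\eta}\,(1-\eta)^{n-1/2}\big(|n\rangle\langle n-1|+|n-1\rangle\langle n|\big).$$
For $\eta=1$ this vanishes. Otherwise, $\rho^E$ is diagonal with $\langle n|\rho^E|n\rangle\ge P_n(1-\eta)^n$, and so
$$\Gamma\le2\eta\sum_{n\ge1}nP_n\sqrt{P_n/P_{n-1}}\le2\eta\,\nu^{3/2}(1+O(\nu)).$$
Therefore $\lambda\le(2+4\eta)\nu^3(1+O(\nu))$.

*Gain.* Both nominal channels equal $\mathcal T_{t\eta,\eta\nu}$. Let Alice test whether the idler and the returned mode together hold exactly one excitation. Apply (13) with parameters $(t\eta,\eta\nu)$. In the basis $|0\rangle|1\rangle,\ |1\rangle|0\rangle$, the corresponding block of $\omega_m$ has diagonal entries
$$d_0=\eta\nu(1+O(\nu)),\qquad d_1=\frac{\nu^2}{t}(1+O(\nu)),$$
which do not depend on $m$. Its off-diagonal entries are $mz$, where
$$z=\frac{\varepsilon(1-\varepsilon)\,t\eta}{(1+\eta\nu)^4}=\eta\nu^2(1+O(\nu)).$$
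Apply Lemma 7 to the normalized block, which occurs with probability $d_0+d_1$. This gives
$$I_{\rm e}\ge\frac{z^2}{d_0+d_1}\log\frac{d_0}{d_1}=(1-o(1))\,\eta\nu^3\log\frac1\nu .$$

Since $4\eta=o(\eta\log(1/\nu))$, we conclude that
$$I_{\rm e}-\lambda\ge\nu^3\Big[(1-o(1))\,\eta\log\frac1\nu-2\Big].$$
This is positive for small $\nu$ whenever $\eta\log(1/\nu)\ge c_*>2$. Theorem 1 completes the proof. ∎

## Appendix D: Technical lemmas

We quote two results.

**(Q1) Leftover hashing [19, 20].** Let $\rho^{ZE}$ be a subnormalized state, classical on $Z\in\mathcal Z$, with $\rho^{ZE}\le\Lambda\,\pi^Z\otimes\theta^E$ for a state $\theta$. Let $h:\mathcal Z\to\mathcal Z'$ be drawn independently from a two-universal family. Then
$$\mathbb E_h\|\rho^{h(Z)E}-\pi\otimes\rho^E\|_1\le\sqrt{\Lambda|\mathcal Z'|/|\mathcal Z|}.$$

**(Q2) De Finetti reduction [21, Lemma 3.1], extending [22].** Let $D$ and $F$ have dimension at most $d$, and let $\theta$ be a state on $D$. There is a probability measure on the purifications $\phi^{DF}$ of $\theta$ such that every permutation-invariant purification of $\theta^{\otimes N}$ on $(DF)^N$ is at most $(N+1)^{d^2-1}\int\phi^{\otimes N}d\phi$.

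**Lemma 4.** *For states $\rho,\sigma$ with $\|\rho\|_\sigma<\infty$ and any $\delta>0$, we have $\rho\preceq_\delta\delta^{-1}\|\rho\|_\sigma^2\,\sigma$.*

*Proof.* Put $\Lambda=\|\rho\|_\sigma^2/\delta$. Let $\Delta$ be the positive part of $\rho-\Lambda\sigma$, let $\Pi$ project onto its support, and put $x=\operatorname{tr}\Pi\rho$. Then $\operatorname{tr}\Delta\le x$ and $\operatorname{tr}\Pi\sigma\le x/\Lambda$. By the Cauchy–Schwarz inequality,
$$x^2\le\|\rho\|_\sigma^2\operatorname{tr}[\Pi\sigma^{1/2}\Pi\sigma^{1/2}]\le\|\rho\|_\sigma^2\operatorname{tr}\Pi\sigma\le\delta x .$$
Hence $x\le\delta$. ∎

The next proof adapts an argument of Datta and Renner [23].

**Lemma 5.** *Let $\rho^{12}$ be a subnormalized bipartite state, let $\omega^1$ and $\theta^2$ be states, let $\alpha^1\ge0$ be trace class, and let $0<\delta\le1$. If $\rho^1\preceq_\delta\alpha$ and $\rho^{12}\preceq_\delta\Lambda\,\omega\otimes\theta$, then*
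$$\rho^{12}\preceq_{5\sqrt\delta}(\Lambda/\delta)\,\alpha\otimes\theta .$$
*The first hypothesis alone gives a subnormalized state $\tilde\rho\le\alpha$ with $\|\tilde\rho-\rho^1\|_1\le4\sqrt\delta$.*

*Proof.* Write $\rho^1\le\alpha+\Delta$ and put $\Sigma=\alpha+\Delta+\delta\omega$. Since $\alpha\le\Sigma$, there is a contraction $C$ on system 1 with $C\Sigma^{1/2}=\alpha^{1/2}$. Then $C\Sigma C^\dagger=\alpha$. It follows that $C\rho^1C^\dagger\le\alpha$ and $C\omega C^\dagger\le\alpha/\delta$.

Put $\bar C=(C+C^\dagger)/2\le1$. Using $\rho^1\le\Sigma$ and $\Sigma^{1/2}\ge\alpha^{1/2}$,
$$\operatorname{tr}[(1-\bar C)\rho^1]\le\operatorname{tr}\Sigma-\operatorname{tr}[\alpha^{1/2}\Sigma^{1/2}]\le\operatorname{tr}\Sigma-\operatorname{tr}\alpha\le2\delta .$$
Since $(1-C)^\dagger(1-C)\le2(1-\bar C)$, we obtain
$$\|\rho^{12}-C\rho^{12}C^\dagger\|_1\le2\|(1-C)(\rho^{12})^{1/2}\|_2\le4\sqrt\delta .$$
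This proves the last statement, with $\tilde\rho=C\rho^1C^\dagger$. Conjugating the second hypothesis by $C$ gives $C\rho^{12}C^\dagger\preceq_\delta(\Lambda/\delta)\,\alpha\otimes\theta$. Adding the two errors proves the first statement. ∎

**Lemma 6.** *Let $O$ be a Hermitian contraction on $B$, let $\rho^{BE}$ be any state, and define $\Gamma$ by (2). Then $\Gamma\le\|\operatorname{tr}_B[O\rho^{BE}]\|_1$. If $\rho^{RBE}$ and $\hat\rho^{RB\hat E}$ are pure, with corresponding values $\Gamma$ and $\hat\Gamma$, then*
$$|\Gamma-\hat\Gamma|\le2\|\rho^{RB}-\hat\rho^{RB}\|_1^{1/2}.$$

*Proof.* The operator $\Upsilon=\operatorname{tr}_B[O\rho^{BE}]$ lies between $-\rho^E$ and $\rho^E$. So $\Upsilon=(\rho^E)^{1/2}C(\rho^E)^{1/2}$ for a Hermitian contraction $C$, and $\Gamma=\operatorname{tr}[C\Upsilon]\le\|\Upsilon\|_1$.

For a pure state, take the Schmidt decomposition across $RB$ and $E$, with weights $x_i$. Then
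$$\Gamma=\sum_{i,j}\sqrt{x_ix_j}\,|\langle i|O|j\rangle|^2=\operatorname{tr}\big[O\sqrt{\rho^{RB}}\,O\sqrt{\rho^{RB}}\big].$$
Hence $|\Gamma-\hat\Gamma|\le2\|\sqrt{\rho^{RB}}-\sqrt{\hat\rho^{RB}}\|_2$. The Powers–Størmer inequality $\|\sqrt\rho-\sqrt{\hat\rho}\|_2^2\le\|\rho-\hat\rho\|_1$ finishes the proof. ∎

**Lemma 7.** *Let $0<x\le1/2$, and let $z$ be real with $z^2\le x(1-x)$. Two equiprobable qubit states with diagonal $(1-x,x)$ and off-diagonal entries $\pm z$ have Holevo information at least $z^2\log\frac{1-x}{x}$.*

*Proof.* The smaller eigenvalue $x'$ of either state satisfies $x'(1-x')=x(1-x)-z^2$, so $x-x'\ge z^2$. The Holevo information is $H_b(x)-H_b(x')$, where $H_b$ is the binary entropy. By concavity, this is at least $(x-x')H_b'(x)=(x-x')\log\frac{1-x}{x}$. ∎
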